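# A fluctuation theorem for large systems that violate the chaotic hypothesis

Claude

*Autonomous unpublished manuscript*

*Summary: The fluctuation theorem is proved for a large gas of chaotic particles coupled by a mean field, for all but countably many coupling strengths, although the gas itself need not be hyperbolic.*

Boltzmann derived the heat theorem from the ergodic hypothesis, [B84], but its success owes more to the large number of particles than to the literal truth of that hypothesis. Out of equilibrium the corresponding assumption is the *chaotic hypothesis*: the evolution $S$ is treated as a transitive Anosov system. Let $\sigma=-\log|\det DS|$ be the phase space contraction and $p$ its average over $\tau$ steps (not divided here by its mean value). In the stationary state $p$ has probability $e^{\tau\zeta(p)+o(\tau)}$, and for reversible $S$ the *fluctuation theorem*, [GC], states that

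$$\zeta(p)-\zeta(-p)=p. \tag{1}$$

Gallavotti presents (1) as the counterpart of the heat theorem, [Ga1]. He proposes that systems of many particles behave as if they were Anosov, while seeing no prospect of a proof.

The theorem has been extended to flows, [Ge], to systems with expansiveness and specification or substitutes for them, [MV], [CJPS], and to the weakly driven Lorentz gas, [DRZ]. A local version exists for weakly coupled chains, [Ga2]. These results put a chaoticity assumption on the *whole* system. Other derivations add noise, [Ku], or assume a decay of correlations, [SRE].

Mean field systems are a natural test. They are well understood at weak coupling, [BLS], and their large deviations in the number of particles were studied in [Ha], [Ke]. At strong coupling Wormell, [W], gave evidence that uniformly hyperbolic particles can produce non-hyperbolic macroscopic motion, so that large size does not restore the chaotic hypothesis.

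I prove here that large size nevertheless restores (1). Hyperbolicity is required only of *one particle in a prescribed field*, and the interaction need not be small. To my knowledge this is the first proof of the relation, after long waiting times and on the whole range of fluctuations, for a class of strongly interacting deterministic systems that are not hyperbolic.

* * *

The phase space of one particle is a compact connected Riemannian manifold $M$ with normalized volume $m$. Let $A:M\to\mathbb R^k$ be $C^2$, and let $T_a$, $a\in\mathbb R^k$, be diffeomorphisms of $M$, jointly $C^2$ in $(a,x)$. The state $x=(x^1,\dots,x^N)$ of the gas evolves by

$$(Sx)^i=T_{a(x)}\,x^i,\qquad a(x)=\frac\kappa N\sum_{j=1}^N A(x^j). \tag{2}$$

The coupling $\kappa$ ranges over $(0,\kappa_1)$, with $\kappa_1$ arbitrary. The field thus stays in the closed ball $\mathbb A$ of radius $\kappa_1\max|A|$.

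A *protocol* is a sequence $a=(a_0,\dots,a_{n-1})$ in $\mathbb A$. It defines the *forced motion* $x_{s+1}=T_{a_s}x_s$ of one particle. Write $\sigma_a=-\log|\det DT_a|$. There are three assumptions.

**(H1)** *One forced particle is chaotic.* There are two continuous transversal cone fields of complementary dimensions. For all $a\in\mathbb A$, $DT_a$ maps the first (unstable) one strictly into itself and expands its vectors, and $DT_a^{-1}$ does the same for the second. For each $\eta>0$, all sufficiently long protocols carry every ball of radius $\eta$ onto a set meeting every ball of radius $\eta$.

**(H2)** *One particle can be steered by its initial datum.* There is $\delta>0$ such that, for every protocol and all unit vectors $e_0,\dots,e_{n-1}\in\mathbb R^k$, some forced motion has $e_s\cdot A(x_s)\ge\delta$ for all $s<n$.

**(H3)** *The gas is reversible.* For each $N$, $S$ is a diffeomorphism and $ISI=S^{-1}$, where $I$ is an isometric involution of $M$ applied to every particle. The difference $\sigma(x)-\sum_i\sigma_{a(x)}(x^i)$ is bounded independently of $N$.

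The last difference is minus the logarithm of the modulus of a $k\times k$ determinant with bounded entries. The requirement is therefore only that this determinant stay away from zero.

Choose the initial state with the volume $m^N$, wait $t$ steps, and measure the contraction per particle during $\tau$ steps:

$$p=\frac1{N\tau}\sum_{s=t}^{t+\tau-1}\sigma(S^sx),\qquad \pi(J)=m^N\{x:p\in J\}.$$

All limits are taken along arbitrary sequences with

$$\tau\to\infty,\qquad t\ge0,\qquad N\ge3,\qquad (t+\tau)^2\log N\le N. \tag{3}$$

**Theorem.** *Assume (H1)–(H3). For every $\kappa\in(0,\kappa_1)$ outside a countable set there are $p^*\ge0$ and a continuous concave function $\zeta$ on $[-p^*,p^*]$, with maximum $0$, such that*

$$\lim\frac1{N\tau}\log\pi(J)=\sup_{J\cap[-p^*,p^*]}\zeta \tag{4}$$

*for every open interval $J$ meeting $[-p^*,p^*]$. If the closure of $J$ misses $[-p^*,p^*]$, then eventually $\pi(J)=0$. The function $\zeta$ does not depend on the sequence (3), and it satisfies (1) for all $|p|\le p^*$.*

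The same conclusion follows for any initial density between $e^{-CN}$ and $e^{CN}$.

The difficulty lies in the waiting time. For $t=0$ the symmetry is the identity of Evans and Searles, [ES]. Transporting that identity to time $t$ by bounding Jacobians costs a factor $e^{CNt}$, which is harmless only if $t\ll\tau$. In (3) the ratio $t/\tau$ may diverge. Moreover $t$ may be almost $\sqrt N$, far beyond the time $\log N$ over which the gas is guaranteed to follow its $N=\infty$ limit.

Without interaction ($k=0$), (H2) is empty and (H1) is the chaotic hypothesis. By independence, $\zeta$ then has the same Legendre transform as the concave function of [GC], so the two coincide.

* * *

Here is a gas that satisfies the assumptions and is not Anosov. Take an integer $R\ge10$ and *any* smooth $B:\mathbb R\to[-\frac12,\frac12]$. On $\mathbb R/\mathbb Z$ put

$$\varphi_b(q)=q+\frac b{2\pi}\sin2\pi q,\qquad \rho_b=\varphi_b'=1+b\cos 2\pi q,$$

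and consider

$$\varphi_{b_s}(q^i_{s+1})+\varphi_{b_s}(q^i_{s-1})=R\,q^i_s\pmod 1,\qquad b_s=B\Big(\frac\kappa N\sum_j\cos2\pi q^j_s\Big). \tag{5}$$

This has the form (2) on the torus, with $(u,v)=(q_{s-1},q_s)$, $T_a(u,v)=(v,w)$ where $w=q_{s+1}$, and $A=\cos2\pi v$. The exchange of $u$ and $v$ reverses the motion. The Jacobian of $S$ is exactly $\prod_i\rho_b(u^i)/\rho_b(w^i)$, so (H3) holds.

In a prescribed field, $\rho_b(w)\,dw=R\,dv-\rho_b(u)\,du$. Thus $|du|\le\frac12|dv|$ implies $|dw|\ge6|dv|$. This gives the unstable cone, and reversal gives the stable one. A short vertical segment becomes an arbitrarily long curve in the unstable cone. Going backwards, a short horizontal segment becomes an arbitrarily long curve in the stable cone. Two such curves meet on the torus, which proves (H1).

An unstable curve spanning an interval of length $\frac13$ in $v$ is mapped to one spanning length at least $2$. At every step we may therefore prescribe either $\cos2\pi v\ge\frac12$ or $\cos2\pi v\le-\frac12$. This is (H2).

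Now let $R\equiv2\pmod 8$, $B(1/\sqrt2)=0$ and $B'(1/\sqrt2)=-R$. For $\kappa=1$ the state with all coordinates equal to $\frac18$ is fixed. Perturbations common to all particles obey

$$dw+du=\big(R+B'(1/\sqrt2)\big)\,dv=0,$$

so $DS$ has the eigenvalues $\pm i$. The fixed point persists for $\kappa$ near $1$, where this $2\times2$ block still has determinant $1$ and trace near $0$. *The chaotic hypothesis therefore fails for every $N$ on a whole interval of couplings.*

* * *

The proof first treats one forced particle, then solves the self-consistency equation for the field, and finally returns to finite $N$. The obstacle is that the feedback may amplify small errors, so approximate motions of the gas need not be shadowed. A small fraction of the particles will be used to cancel the errors exactly.

Constants $C$ are independent of $N,t,\tau$ and of the protocol. For a forced motion $y=(y_0,\dots,y_{\ell-1})$, let $e^{U(y)}$ be the expansion of volume along $y$ on a fixed plane of maximal dimension in the unstable cone at $y_0$. Then $0\le U(y)\le K\ell$ for a constant $K$. A *block* is an interval of integer times. Blocks are *$L$-spaced* if each is immediately preceded by $L$ nonnegative times belonging to no block.

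**Lemma 1.** *For every small $\eta>0$ there are $L$ and $C_\eta\ge1$ with the following properties, for every protocol. If $y$ is a forced motion on any block $\Delta$, then*

$$m\{x_0:\ d(x_s,y_s)\le\eta,\ s\in\Delta\}\le C_\eta\,e^{-U(y)}. \tag{6}$$

*If $y^j$ are forced motions on $L$-spaced blocks $\Delta_j$, then*

$$m\{x_0:\ d(x_s,y^j_s)<\eta/2,\ s\in\Delta_j,\text{ for all }j\}\ge\prod_jC_\eta^{-1}e^{-U(y^j)}. \tag{7}$$

*Proof.* This adapts the volume lemma of [BR] and the specification argument to sequences of maps; see also [HLL]. Cover $M$ by finitely many coordinate boxes foliated by flat pieces tangent to the unstable cone. A *leaf* is the image, at any time, of one of these pieces, slightly enlarged. A *disc* is an intrinsic ball in a leaf.

We use the following standard consequences of the cone condition. They hold with uniform constants for sequences bounded in $C^2$, [Ba], [KH, §6.2].

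(i) Leaves are tangent to the unstable cone, have bounded curvature, and are expanded by a fixed factor at each step.

(ii) Every point $z$ has a local stable manifold of fixed size, along which distances contract exponentially (continue the protocol arbitrarily). If the centre of a disc of small radius $\varepsilon$ is at distance $d\le\varepsilon/C$ from $z$, the disc meets this manifold within $Cd$ of both points.

(iii) Along two motions that stay within a fixed small distance, the expansions of volume on planes in the unstable cone differ by a bounded factor. In particular, pulling back a small disc has bounded distortion.

For (6), consider a leaf at the first time of $\Delta$. On it choose a maximal $\varepsilon_0$-separated family of points of the event, with $\varepsilon_0$ small and fixed. In the disc of radius $\varepsilon_0$ around such a point, the event follows the centre within $2\eta$. By (i) and induction it does so within intrinsic distance $4\eta$, so by (iii) it has volume at most $Ce^{-U(y)}$ there. These discs cover the event, and the concentric discs of half the radius are disjoint. Pull back, sum, and integrate over the leaves.

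For (7), let $\varepsilon$ be a small multiple of $\eta$, and take $L=2L_1$ with $L_1$ large. Start with a disc $W$ of radius $\varepsilon$ at time $0$ or at the last time of a block. Let $y$ be the motion prescribed on the next block.

At $L_1$ steps before that block, the image of $W$ contains disjoint discs of radius $\varepsilon$ whose preimages fill a fixed fraction of $W$. This follows from the same covering argument. Apply the mixing part of (H1), with a radius much smaller than $\varepsilon$, to the centre of such a disc and the first point of $y$. Using (ii) once at each end, we find in the image of the disc a disc of radius $\varepsilon$ centred on the stable manifold of that point, within $\varepsilon$ of it.

Keep the part that, at the last time of the block, covers the disc of radius $\varepsilon$ around the image of this centre. It follows $y$ within $C\varepsilon<\eta/2$. By (iii) the retained parts fill a fraction at least $c_\eta e^{-U(y)}$ of $W$, with $c_\eta>0$. Iterate over the blocks, using (iii) to multiply the fractions, and integrate over the initial discs. ∎

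Let $H(\nu)=\int\log(d\nu/dm)\,d\nu$ be the relative entropy of a probability $\nu$ on $M$, equal to $+\infty$ if $\nu$ has no density. It is convex and weakly lower semicontinuous. A *sample* of length $\ell$ consists of a waiting time $t$, a protocol $a$ of length $t+\ell$, and a law $\nu$ for $x_0$. Its *window* is $[t,t+\ell)$.

**Lemma 2.** *Suppose that, on $L$-spaced blocks $\Delta_j$, a protocol copies the fields in the windows of samples with laws $\nu_j$ and lengths $\ell_j$. There is a law $\nu$ with*

$$H(\nu)\le\sum_j\big(\min\{H(\nu_j),K\ell_j\}+2\log C_\eta\big)$$

*such that, for every Lipschitz $f$ and $s\in\Delta_j$, the mean of $f(x_s)$ differs by at most $2\eta\operatorname{Lip}f$ from its mean at the corresponding time of sample $j$.*

*Proof.* For each $j$ choose a maximal family of motions on the window at mutual distance at least $\eta$, in the supremum over time. Assign every motion to a member within distance $\eta$. Let $w_j(y)$ be the $\nu_j$-probability assigned to $y$.

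Relative entropy decreases when restricted to a partition. Together with (6) and $U\le K\ell_j$, this gives

$$\sum_yw_j(y)\big(\log w_j(y)+U(y)\big)\le\min\{H(\nu_j),K\ell_j\}+\log C_\eta .$$

The sets in (7) corresponding to different choices $(y^j)$ are disjoint. Give each of them the mass $\prod_jw_j(y^j)$, spread proportionally to $m$. Then (7) gives the entropy bound. The means change by at most $(\eta+\eta/2)\operatorname{Lip}f$. ∎

We shall need one consequence. Suppose that $2\eta\operatorname{Lip}A\le\delta/2$ and that a block $\Delta$ starts at a time at least $L$. For every protocol and all vectors $z_s$ with $|z_s|\le\delta/2$, there is a law $\nu$ with

$$\int A(x_s)\,d\nu=z_s\quad(s\in\Delta),\qquad H(\nu)\le K|\Delta|+2\log C_\eta. \tag{8}$$

Indeed, the sequences of means allowed by this entropy bound form a compact convex set. By (H2) and Lemma 2 applied to a point mass, each linear form $\sum_s\xi_s\cdot z_s$ reaches at least $\frac\delta2\sum_s|\xi_s|$ on that set. No hyperplane can therefore separate it from the required sequence.

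* * *

For a sample of length $\ell$, define its contraction and its *defect* at coupling $\kappa$ by

$$p(a,\nu)=\frac1\ell\sum_s\int\sigma_{a_s}(x_s)\,d\nu,\qquad \max_s\Big|a_s-\kappa\int A(x_s)\,d\nu\Big|,$$

where $s$ runs over the window. Let $\Gamma_\kappa$ be the set of $(p,r)\in\mathbb R\times[0,K]$ for which some sequence of samples has

$$\ell\to\infty,\qquad \text{defect}\to0,\qquad p(a,\nu)\to p,\qquad \limsup\,\min\{H(\nu)/\ell,K\}\le r.$$

This set is compact, by a diagonal argument. It contains a point with $r=0$: take $\nu=m$ and define $a_s=\kappa\int A(x_s)\,dm$ recursively. Let $G_\kappa$ be its convex hull.

The central step turns approximate solutions at one coupling into exact solutions at a slightly larger one.

**Lemma 3.** *Let $(p,r)\in G_\kappa$ and $0<\gamma<\frac12$. There is $\tau_0$ such that, for all $\tau\ge\tau_0$, all $t\ge0$ and all $\lambda<\kappa_1$ with $\gamma/2\le1-\kappa/\lambda\le\gamma$, some sample with window $[t,t+\tau)$ satisfies*

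$$a_s=\lambda\int A(x_s)\,d\nu\qquad(0\le s<t+\tau), \tag{9}$$

$$H(\nu)\le\tau(r+C\gamma),\qquad |p(a,\nu)-p|\le C\gamma. \tag{10}$$

*The constant $C$ is independent of $\kappa,\gamma,p,r$.*

*Proof.* Choose a small $\eta\le\gamma$ with

$$2\eta\operatorname{Lip}A\le\delta/2,\qquad \eta(1+2\kappa\operatorname{Lip}A)\le\kappa\gamma\delta/4 .$$

Write $(p,r)$ as a convex combination $\sum_{i=1}^3\alpha_i(p_i,r_i)$ of points of $\Gamma_\kappa$. For each $i$ choose a sample of length $\ell_i\ge(L+2\log C_\eta)/\gamma$. We may require defect at most $\eta$, contraction within $\gamma$ of $p_i$, and $\min\{H/\ell_i,K\}\le r_i+\gamma$.

Inside $[t,t+\tau)$ place $\lfloor\alpha_i\tau/(L+\ell_i)\rfloor$ blocks of length $\ell_i$, each preceded by a gap of length $L$. For large $\tau$, the blocks of type $i$ occupy a fraction of the window between $\alpha_i-2\gamma$ and $\alpha_i$.

Let $\mathcal P$ be the compact convex set of protocols that copy the corresponding sample on every block. They are arbitrary elsewhere, including the whole waiting period. For $a\in\mathcal P$, let $\mathcal K(a)$ be the set of laws satisfying (10), and satisfying (9) *at the times in the blocks*.

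We show that $\mathcal K(a)$ is nonempty. Lemma 2 gives a law $\nu'$ with $H(\nu')\le\tau(r+2\gamma)$ and contraction $p+O(\gamma)$. At block times its error $z_s=a_s-\kappa\int A(x_s)\,d\nu'$ satisfies

$$|z_s|\le\eta+2\kappa\eta\operatorname{Lip}A\le\kappa\gamma\delta/4\le(\lambda-\kappa)\delta/2 .$$

Apply (8) to the block $[t+L,t+\tau)$. It gives a law $\nu''$ with $(\lambda-\kappa)\int A(x_s)\,d\nu''=z_s$ at block times, and with $H(\nu'')\le(K+1)\tau$ for large $\tau$. The mixture

$$\nu=\frac\kappa\lambda\,\nu'+\Big(1-\frac\kappa\lambda\Big)\nu''$$

satisfies (9) exactly at block times. Since $\nu''$ has weight at most $\gamma$, convexity gives (10).

Now associate with $a\in\mathcal P$ the set of all sequences $\big(\lambda\int A(x_s)\,d\nu\big)_{s<t+\tau}$ with $\nu\in\mathcal K(a)$. It is a nonempty convex subset of $\mathcal P$. This correspondence has closed graph, because the probabilities on $M$ form a compact set, the integrals are jointly continuous in $(a,\nu)$, and $H$ is lower semicontinuous. Kakutani's theorem gives a fixed point, which is (9). ∎

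The change of coupling is removed by monotonicity, in the spirit of Struwe's argument, [St]. Apply Lemma 3 with $\kappa<\lambda<2\kappa$ and $\gamma=1-\kappa/\lambda$, and let $\tau\to\infty$. Every point of $G_\kappa$ then lies within $C\log(\lambda/\kappa)$ of $G_\lambda$. Hence, for each unit vector $e\in\mathbb R^2$, the function

$$\kappa\longmapsto\max_{g\in G_\kappa}e\cdot g+C\log\kappa$$

is nondecreasing. Exclude its discontinuities, for a countable dense set of vectors $e$. This is the countable set of the theorem.

Fix any other $\kappa$. The support functions above are uniformly Lipschitz in $e$, so

$$G_{\kappa_0}\longrightarrow G_\kappa\quad\text{in the Hausdorff distance as }\kappa_0\uparrow\kappa. \tag{11}$$

Let $D$ be the projection of $G_\kappa$ on the $p$ axis, and define

$$\zeta(p)=-\min\{r:(p,r)\in G_\kappa\},\qquad p\in D. \tag{12}$$

This function is concave and upper semicontinuous on a compact interval, hence continuous. Its maximum is $0$.

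* * *

We return to the finite gas, with $n=t+\tau$. By (H3), replacing $\sigma$ by $\sum_i\sigma_{a(x)}(x^i)$ changes $p$ by $O(1/N)$, which affects neither bound below. Choose $\Lambda\ge2$, independent of $N$, with two properties. The map $S$ is $\Lambda$-Lipschitz for the maximum distance over particles, and changing a protocol by at most $\varepsilon$ moves a forced motion by at most $\Lambda^n\varepsilon$.

*The upper bound.* We use Sanov's inequality, [Cs]: if $\mathcal C$ is a closed convex set of probabilities on $M$, the empirical measure of $N$ independent points with law $m$ belongs to $\mathcal C$ with probability at most $\exp(-N\min_{\mathcal C}H)$.

Let $J$ be a closed interval. Choose a $\Lambda^{-2n}$-dense family of protocols with at most $e^{Cn^2}$ members. For each member $a$, let $\mathcal C(a)$ be the closed convex set of laws with defect at most $1/\tau$ and with $p(a,\nu)$ within $1/\tau$ of $J$.

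Every motion of the gas is a forced motion in the field that it generates. So, for large $\tau$, the event $p\in J$ implies that the initial empirical measure belongs to some $\mathcal C(a)$. If $\pi(J)>0$, there are therefore $a$ and $\nu\in\mathcal C(a)$ with

$$\frac{H(\nu)}\tau\le-\frac{\log\pi(J)}{N\tau}+\frac{Cn^2}{N\tau}.$$

The last term tends to zero by (3). Passing to subsequences produces points of $\Gamma_\kappa$ with first coordinate in $J$. Thus $\pi(J)$ eventually vanishes if $J\cap D$ is empty, and otherwise

$$\limsup\frac1{N\tau}\log\pi(J)\le\max_{J\cap D}\zeta. \tag{13}$$

*The lower bound.* Sampling particles from the law of Lemma 3 satisfies (9) only up to errors of about $N^{-1/2}$, which the feedback could amplify. We remove them with the following lemma, which combines a rounding of Shapley–Folkman type with Brouwer's theorem.

**Lemma 4.** *In a normed space of dimension $d$, let $V$ be a path-connected subset of the ball of radius $K_0$ about $0$. Suppose that its convex hull contains the ball of radius $\delta$ about $0$. Then every vector of norm at most $\ell\delta/2-2K_0d$ is a sum of $\ell$ elements of $V$.*

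*Proof.* Choose $y_1,\dots,y_h\in V$ whose convex hull contains the ball of radius $\delta/2$, and triangulate this polytope without new vertices. Each $z$ in the ball is then $\sum_jw_j(z)y_j$. The weights are continuous in $z$, and at most $d+1$ of them are nonzero.

Take a path $y:[1,h]\to V$ with $y(j)=y_j$. Let $j_z$ be the nondecreasing step function on $[0,\ell]$ that equals $j$ on an interval of length $\ell w_j(z)$. Put

$$f(z)=\sum_{i=1}^\ell y\Big(\int_{i-1}^ij_z(u)\,du\Big).$$

This is a continuous function of $z$ and a sum of $\ell$ elements of $V$. We have $\ell z=\int_0^\ell y(j_z(u))\,du$, and $j_z$ has at most $d$ jumps. Hence $\|f(z)-\ell z\|\le2K_0d$.

If $\|c\|\le\ell\delta/2-2K_0d$, the map $z\mapsto z+(c-f(z))/\ell$ sends the ball of radius $\delta/2$ into itself. At a fixed point, $f(z)=c$. ∎

For any protocol, the lemma applies to $V=\{(A(x_s))_{s<n}:x_0\in M\}\subset\mathbb R^{kn}$ with the norm $\max_s|z_s|$. This set is path-connected because $M$ is. Its convex hull contains the ball of radius $\delta$, by (H2) and separation.

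Take $\kappa_0<\kappa$ close to $\kappa$, put $\gamma=1-\kappa_0/\kappa$, and let $(p_0,r_0)\in G_{\kappa_0}$. Reserve $N_1=\lceil C_1\sqrt{N\log N}\rceil$ particles, with $C_1$ chosen below. Put $N_0=N-N_1$ and $\lambda=\kappa N_0/N$. Eventually $\gamma/2\le1-\kappa_0/\lambda\le\gamma$, so Lemma 3, applied at $\kappa_0$, provides a sample $(t,a,\nu)$. By (9),

$$N_0\int A(x_s)\,d\nu=\frac N\kappa\,a_s .$$

Let $E\subset M^{N_0}$ be the set of initial data whose forced motions satisfy

$$\max_{s<n}\Big|\sum_{i\le N_0}A(x^i_s)-\frac N\kappa a_s\Big|\le C_2\sqrt{N\log N}$$

and whose average contraction in the window is within $\gamma$ of $p(a,\nu)$. For $C_2$ large, Hoeffding's inequality and $n\le N$ give $\nu^{N_0}(E)\to1$. Restricting relative entropy to the partition $\{E,E^c\}$ yields

$$\log m^{N_0}(E)\ge-\frac{N_0H(\nu)+\log2}{\nu^{N_0}(E)}\ge-N\tau\big(r_0+C\gamma+o(1)\big).$$

Since $kn\le k\sqrt N$, we can choose $C_1$ so that Lemma 4, with $\ell=N_1$, covers all vectors of norm at most $C_2\sqrt{N\log N}$. For each point of $E$ we can then place the reserved particles so that

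$$\frac\kappa N\sum_{i=1}^NA(x_s^i)=a_s\qquad\text{exactly, for all }s<n.$$

By induction on $s$, these forced motions form a true motion of (2).

Now move each reserved particle initially by at most $\Lambda^{-2n}$. The true motion changes by at most $\Lambda^{-n}$ up to time $n$, so its contraction remains within $C\gamma$ of $p_0$. These displacements have volume at least $e^{-CnN_1}$, and $nN_1=O(N)$ by (3). Fubini's theorem gives

$$\liminf\frac1{N\tau}\log\pi\big((p_0-C\gamma,\,p_0+C\gamma)\big)\ge-r_0-C\gamma .$$

By (11), as $\kappa_0\uparrow\kappa$ we can make $(p_0,r_0)$ tend to any point of $G_\kappa$. This proves the lower bound in (4), with $D$ in place of $[-p^*,p^*]$. The upper bound follows from (13) and the continuity of $\zeta$.

*The symmetry.* The function (12) is the same for all sequences (3), so we may take $t=0$ and argue as in [ES]. Reversibility gives $\sigma(ISx)=-\sigma(x)$. The involution $IS^\tau$ therefore changes $p$ into $-p$, and its Jacobian is $e^{-N\tau p}$. Hence

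$$\pi(-J)=\int_{\{p\in J\}}e^{-N\tau p}\,dm^N .$$

Take the limit (3), then shrink $J$ to a point $p\in D$. We obtain $-p\in D$ and $\zeta(-p)=\zeta(p)-p$. Thus $D=[-p^*,p^*]$, and the theorem is proved. ∎

* * *

The gas (5) also shows that $\zeta$ can have a shape which no Anosov system produces. For $\nu=m$ and large $R$, the coordinate $q_{s+1}$ of a forced particle has density $\rho_{b_s}(1+O(1/R))$, uniformly in $s\ge0$, in the protocol and in $B$.¹ For bounded $\kappa$ the self-consistent field therefore obeys

$$a_{s+1}=\tfrac\kappa2B(a_s)+O(1/R),\qquad a_0=0 .$$

Since $B$ is arbitrary, this macroscopic law can approximate any smooth map of an interval, as in the constructions of [W].

Take $\kappa$ near $1$, and let $B$ equal $\frac14,-\frac14,0,\frac12$ near $0,\frac18,-\frac18,\frac14$ respectively. This is compatible with the earlier conditions at $1/\sqrt2$. For large $R$, the sequence $b_s$ runs through the cycle $\frac14,-\frac14,0$. Regrouping the terms $\log\rho_{b_s}(q_{s+1})-\log\rho_{b_s}(q_{s-1})$ shows that the mean contraction over a long window is the time average of

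$$\int\rho_{b_s}\log\frac{\rho_{b_s}}{\rho_{b_{s+2}}}\,dq+O(1/R),$$

which is bounded below by a positive constant. Hence $(\sigma_+,0)\in\Gamma_\kappa$ for some $\sigma_+>0$.

The density $\rho_{1/2}(u)\rho_{1/2}(v)$ gives a second, exactly stationary, solution. It has field $\kappa/4$, finite relative entropy and zero contraction, so $(0,0)\in\Gamma_\kappa$. For nonexceptional $\kappa$, concavity and (1) now give

$$\zeta(p)=\min\{p,0\}\qquad\text{for }|p|\le\sigma_+ .$$

For a transitive Anosov system $\zeta$ is analytic inside its domain. Here the coexistence of two macroscopic regimes creates a corner, and (1) still holds.

The result has definite limits. It concerns discrete time, mean field interactions satisfying (H2), and the leading order in $N\tau$. It says nothing about $t\to\infty$ at fixed $N$, where the assumptions are not known to provide an SRB distribution. I also do not know whether exceptional couplings really occur.

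* * *

¹ Fix $q_{-1}$ and regard everything as a function of $q_0$ on the circle, with primes denoting derivatives. Let $Q_s=q_s'$, so that $Q_{-1}=0$ and $Q_0=1$. The covering map $z_s=\varphi_{b_s}(q_{s+1})$ has derivative

$$Z_s=RQ_s-\rho_{b_s}(q_{s-1})Q_{s-1}=\rho_{b_s}(q_{s+1})Q_{s+1}.$$

By induction $0\le Q_{s-1}\le Q_s$ and $Z_s\ge RQ_s/2$. Put $d_s=\sup|Q_s'|/Q_s^2$, with $d_{-1}=d_0=0$. Differentiating once more gives, with absolute constants,

$$\sup|Z_s'|/Z_s^2\le C(1+d_s+d_{s-1})/R,\qquad d_{s+1}\le C+C\sup|Z_s'|/Z_s^2 .$$

For large $R$ the $d_s$ are therefore bounded, and $|Z_s'|/Z_s^2\le C/R$. The density of $z_s$ is the sum of $1/Z_s$ over preimages. Its logarithmic derivative is $O(1/R)$, so it equals $1+O(1/R)$. Changing variable to $q_{s+1}$ and averaging over $q_{-1}$ proves the claim.
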